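\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\epsilon}
\newcommand{\dd}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\smallskip\noindent\ignorespaces}

\begin{document}

\title{On two questions of Felix Schlenk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z = D\times\RR^{2n-2}$ be the symplectic cylinder over the closed unit disc. We show that Hamiltonian deformations in $Z$ of arbitrarily small energy can make the areas of all disc sections of a closed set $S\subset Z$ arbitrarily small if and only if $Z\setminus S$ has infinite volume. If $S$ misses $\partial Z$, we give a similar criterion for the simply connected hulls of the sections. It follows that the open unit ball, and even the open cylinder, embeds symplectically into $Z$ so that all these hulls have arbitrarily small area. This answers two questions of Schlenk in the negative.
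\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $m=2n-2$. We write points of $\RR^{2n}=\RR^2\times\RR^m$ as $(z,w)$ and use the symplectic form $\omega_0=\sum dx_j\wedge dy_j$. Let $B^{2n}(a)$ be the closed ball of radius $\sqrt{a/\pi}$, and put
\[
Z^{2n}(a)=B^2(a)\times\RR^m,\qquad D=B^2(\pi),\qquad Z=Z^{2n}(\pi).
\]
By Gromov's theorem \cite{G}, the projection to $\RR^2$ of a symplectic image of $B^{2n}(a)$ has area at least $a$. McDuff asked whether any of this rigidity is seen by the \emph{sections}
\[
S_w=\{z\in\RR^2\mid (z,w)\in S\},\qquad w\in\RR^m,
\]
of such an image $S\subset Z$. Schlenk \cite{S} studied this problem by means of the following invariants.

Let $\mu$ be outer Lebesgue measure on $\RR^2$. The \emph{simply connected hull} $\widehat T$ of a bounded set $T\subset\RR^2$ is the complement of the unbounded component of $\RR^2\setminus\overline T$, and $\hat\mu(T)=\mu(\widehat T)$. For $S\subset Z$ set
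\[
\sigma(S)=\inf_\varphi\sup_w\mu\big(\varphi(S)_w\big),\qquad
\hat\sigma(S)=\inf_\varphi\sup_w\hat\mu\big(\varphi(S)_w\big).
\]
Here $\varphi$ runs through the symplectic embeddings of neighbourhoods of $S$ into $\RR^{2n}$ with $\varphi(S)\subset Z$. For a smooth function $H$, let $X_H$ be given by $\omega_0(X_H,\cdot)=dH$, let $\|H\|=\sup H-\inf H$, and let $\phi_H$ be the time-1-map of $X_H$ if this vector field is complete. Let $\mathcal H$ consist of the bounded smooth functions on $\RR^{2n}$ with support in $Z$ and with complete $X_H$. Set
\begin{align*}
\sigma_H(S)&=\inf_H\Big\{\sup_w\mu\big(\phi_H(S)_w\big)+\|H\|\Big\},\\
\hat\sigma_H(S)&=\inf_H\Big\{\sup_w\hat\mu\big(\phi_H(S)_w\big)+\|H\|\Big\},
\end{align*}
where $H\in\mathcal H$, and where $H$ must have compact support if $S$ is bounded. All four invariants are monotone in $S$ and at most $\pi$.

Schlenk proved that $\sigma(S)$ always vanishes, and that $\hat\sigma(S)=0$ if $S\subset Z^{2n}(a)$ with $a<\pi$. His main result \cite[Theorem 2.4]{S} gives the same conclusions for $\sigma_H$ and $\hat\sigma_H$, provided that $S$ is \emph{partially bounded}, that is, some coordinate of $w$ is bounded on $S$. In contrast, a lemma of Lalonde and McDuff yields $\hat\sigma(B^{2n}(\pi))=\pi$, see \cite[Proposition 6]{Z}. Two questions were left open \cite[Questions 2.2 and 2.5]{S}.
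\begin{itemize}
\item[(Q1)] Does the open ball satisfy $\hat\sigma(\Int B^{2n}(\pi))=\pi$?
\item[(Q2)] Are $\sigma_H(Z^{2n}(a))$ and $\hat\sigma_H(Z^{2n}(a))$ equal to $a$ for $0<a\le\pi$?
\end{itemize}
The closest later work we know of is due to Ziltener \cite{Z}, who gave a negative answer to the variant of (Q1) in which the hull is formed without taking the closure. His sections are made of slit annuli. Taking the closure fills in the slits, so that his embeddings do not decide (Q1) itself. We show that both questions have a negative answer.

\begin{theorem}\label{t:ball}
$\hat\sigma(\Int B^{2n}(\pi))=0$. Moreover, for every $\ee>0$ there are smooth functions $H,K\colon\Int Z\to\RR$ with complete flows and with $\|H\|+\|K\|<\ee$ such that $\varphi=\phi_H\circ\phi_K$ satisfies
\[
\hat\mu\big(\varphi(\Int B^{2n}(\pi))_w\big)<\ee\quad\text{for all }w\in\RR^m.
\]
\end{theorem}

\begin{theorem}\label{t:cyl}
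$\sigma_H(Z^{2n}(a))=\hat\sigma_H(Z^{2n}(a))=0$ for $0<a<\pi$.
\end{theorem}

\section{Results}

Both theorems come from a computation of $\sigma_H$ for all closed subsets of $Z$, and of $\hat\sigma_H$ for all those which miss $\partial Z$. The word ``closed'' always means closed in $\RR^{2n}$.

If $S\subset\Int Z$ is closed, there is a continuous function $\rho\colon\RR^m\to(0,1)$ with $S\subset\{|z|\le\rho(w)\}$. Since $m\ge2$, the collar
\begin{equation}\label{e:collar}
\{(z,w)\mid \rho(w)<|z|<1,\ |w|>R\}
\end{equation}
is connected for every $R\in\RR$. Let $V_R(S)$ be the component of the open set $\{|z|<1,\ |w|>R\}\setminus S$ which contains this collar. It does not depend on $\rho$, and it decreases as $R$ grows.

\begin{definition}
A closed set $S\subset\Int Z$ has \emph{large exterior} if $\vol V_R(S)=\infty$ for all $R$.
\end{definition}

Our main result is the following dichotomy.

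\begin{theorem}\label{t:main}
Let $S\subset Z$ be closed.
\begin{itemize}
\item[(i)] If $\vol(Z\setminus S)=\infty$, then $\sigma_H(S)=0$. Otherwise $\sigma_H(S)=\pi$.
\item[(ii)] Assume that $S\subset\Int Z$. If $S$ has large exterior, then $\hat\sigma_H(S)=0$. Otherwise $\hat\sigma_H(S)=\pi$.
\end{itemize}
\end{theorem}

For $a<\pi$ the cylinder $Z^{2n}(a)$ has large exterior, and so Theorem \ref{t:cyl} follows. Thus partial boundedness can be dropped from part (ii) of \cite[Theorem 2.4]{S}. In part (i) it can be weakened to $\vol(Z\setminus\overline S)=\infty$, which for closed sets is also necessary.

The two criteria differ. The hypersurface $S=\{|z|=\rho(w)\}$ with $\int(1-\rho^2)\,dw<\infty$ has $\sigma_H(S)=0$ and $\hat\sigma_H(S)=\pi$. We do not compute $\hat\sigma_H$ for closed sets meeting $\partial Z$, where the example $B^{2n}(\pi)$ shows that there are further obstructions. For embeddings of subsets of $\Int Z$ there is no obstruction at all.

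\begin{theorem}\label{t:open}
$\hat\sigma(S)=0$ for every $S\subset\Int Z$.
\end{theorem}

To prove Theorem \ref{t:main} we fill most of every disc $D\times\{w\}$ by small disjoint blocks, each tied to $\partial Z$ by radial segments. Since infinite volume is available, each block can be given its own target outside $S$. We join block and target by an arc, and we move most of the block to the target by a small Hamiltonian supported near the block, the arc and the target. The segments are kept off $S$ in case (ii), which controls the hull. These Hamiltonians have disjoint supports, so their sum is still small. Its inverse flow moves $S$ off the blocks.

Several ingredients are borrowed. Transporting a set in small cubes along paths goes back to Katok \cite{K}, see also \cite{P}. The shear \eqref{e:shear} below is a version of the lift used in symplectic folding \cite{LM} and in \cite{S}. The idea of staggering the cuts, so that each section meets only a few of them, is taken from \cite[Section 4]{S}.

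Section 3 contains the proof of Theorem \ref{t:main}, and Section 4 the proofs of Theorems \ref{t:open} and \ref{t:ball}. Section 5 records the consequences for capacities.

\section{Proof of Theorem \ref{t:main}}

We begin with a local model, in which a finely cut block passes through an arbitrarily thin tube. We use coordinates $(u,v,w)$, so that $\omega_0=du\wedge dv+\omega'$ with $\omega'$ the standard form on $\RR^m$. For each smooth curve $c\colon\RR\to\RR^m$ the map
\begin{equation}\label{e:shear}
\Theta_c(u,v,w)=\big(u,\ v-\omega'(c'(u),w),\ w+c(u)\big)
\end{equation}
is a symplectomorphism of $\RR^{2n}$. Indeed, pulling back by $\Theta_c$ adds the form $du\wedge\omega'(c'(u),dw)$ to $\omega'$ and subtracts it from $du\wedge dv$.

Fix $a,a'>0$, a compact convex set $C\subset\RR^m$ containing $0$, and a compact set $C'\subset C$. In $\RR^2(u,v)$ let
\[
A=[0,1]\times[-a,0],\qquad A'=[2,3]\times[-a,0],\qquad \ell=\{0\}\times[0,a'],
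\]
and in $\RR^{2n}$ let
\begin{align*}
X&=(A\times C')\cup\big(\{(1,0)\}\times C\big)\cup\big([1,2]\times\{0\}\times\{0\}\big)\cup(A'\times C),\\
Y&=X\cap\{v=0\}.
\end{align*}

\begin{proposition}\label{p:model}
Let $U\supset X$ and $U'\supset Y$ be open. There is $\eta>0$ with the following property. If $Q\subset C'$ is a finite union of disjoint compact sets of diameter at most $\eta$, then there is a smooth function $G$ with compact support in $U$ such that
\begin{itemize}
\item[(P1)] $|G|\le2a$,
\item[(P2)] $\phi_G(A\times Q)=A'\times Q$,
\item[(P3)] each point of $\ell\times Q$ is fixed by $\phi_G$ or is mapped into $U'$.
\end{itemize}
\end{proposition}

\begin{proof}
We measure distances by the norm $\max(|u|,|v|,|w|)$. Choose $0<\dd\le\min(a,1)/10$ such that the closed $2\dd$-neighbourhoods of $X$ and $Y$ lie in $U$ and $U'$, respectively. Choose $w_1,\dots,w_M\in C$ such that each point of $C$ is within $\dd/2$ of one of them, and set
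\[
v_j=\frac{j\dd}{M},\quad \kappa=\frac{\dd}{10M},\quad
I=\big[1+\tfrac\dd2,\,2-\tfrac\dd2\big],\quad I'=[1+\dd,\,2-\dd].
\]

\step{Step 1. A flow in the plane}
Let $b\colon\RR\to(0,1]$ be smooth, with $b=1$ outside $(1,2)$ and $b\le\min(\dd,\kappa/(2a))$ on $I$. Then $\tau:=\int_0^2b\le1+2\dd$. Let $\chi\colon\RR\to\RR$ be smooth, with
\[
0\le\chi'\le\tau,\qquad \chi'=\tau\ \text{ on }(-\infty,0],\qquad \chi=0\ \text{ on }[\kappa/2,\infty).
\]
Put $s=v/b(u)$ and
\[
g(u,v)=\chi(s),\qquad \Pi=\{(u,v)\mid 0\le u\le3,\ -a-\dd\le s\le\kappa\}.
\]
On $\Pi$ we have $|g|\le\tau(a+\dd+\kappa)<2a$. The flow of $g$ preserves $s$ and satisfies $b(u)\dot u=\chi'(s)\in[0,\tau]$. Moreover, $\int_u^{u+2}b=\tau$ for $u\in[0,1]$. Hence a trajectory starting at $(u,v)\in\Pi$ with $u\le1$ stays in $\Pi$ up to time $1$. If $v\le0$, it ends at $(u+2,v)$. If $v\ge0$, it stays in $\Pi\cap\{v\ge0\}$. From now on we regard $g$ as a function on $\RR^{2n}$.

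\step{Step 2. Disjoint copies of $\Pi$}
Let $\lambda\colon\RR\to[0,1]$ be smooth, with $\lambda=1$ outside $I$ and $\lambda=0$ on $I'$. Choose $0<\eta\le\dd/2$ such that
\[
|\lambda'(u)\,\omega'(w_j,\xi)|\le\kappa\quad\text{for all }u,\ j\text{ and }|\xi|\le\eta.
\]
Let $Q$ be as in the statement. For each of its nonempty pieces $q$ choose $w_q\in q$ and $j=j(q)$ with $|w_q-w_j|\le\dd/2$, and define
\[
\Lambda_q(u,v,w)=\big(u,\ v+v_j-\lambda'(u)\,\omega'(w_j,w-w_q),\ w+(\lambda(u)-1)w_j\big).
\]
This is $\Theta_c$ for $c=(\lambda-1)w_j$, followed by the addition of a function of $u$ to $v$. It is therefore a symplectomorphism. Let $W_q=\Lambda_q(\Pi\times q)$. The image $(u,\tilde v,\tilde w)$ of a point $(u,v,w)\in\Pi\times q$ satisfies
\begin{align}
&\tilde v=v+v_j,&&\tilde w=w&&\text{if }u\notin I,\label{e:out}\\
&|\tilde v-v_j|\le2\kappa,&&|\tilde w-\lambda(u)w_j|\le\dd&&\text{if }u\in I.\label{e:in}
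\end{align}
In \eqref{e:in} we used that $|v|\le\kappa$ on the part of $\Pi$ over $I$.

The compact sets $W_q$ are pairwise disjoint. To see this, fix $u$ and two pieces $q\ne q'$. If $u\notin I$ or $j(q)=j(q')$, the $w$-coordinates lie in the translates of $q$ and $q'$ by the same vector. In the remaining case the $v$-coordinates differ, by \eqref{e:in} and because $|v_{j(q)}-v_{j(q')}|\ge10\kappa$.

We also claim that
\begin{equation}\label{e:incl}
W_q\subset U,\qquad \Lambda_q\big((\Pi\cap\{v\ge0\})\times q\big)\subset U'.
\end{equation}
If $u\notin I$, then by \eqref{e:out} the point $(u,\tilde v,\tilde w)$ is within $2\dd$ of $(A\cup A')\times C'$, and it is within $2\dd$ of $Y$ if $v\ge0$. If $u\in I'$, then by \eqref{e:in} it is within $2\dd$ of $(u,0,0)\in Y$. If $u\in I\setminus I'$, it is within $2\dd$ of $(1,0,\lambda(u)w_j)$ or of $(2,0,\lambda(u)w_j)$. These two points lie in $Y$, since $C$ is convex and contains $0$. This proves \eqref{e:incl}.

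\step{Step 3. Verification of (P1)--(P3)}
By \eqref{e:out}, $W_q$ misses $\ell\times(Q\setminus q)$. We can therefore choose smooth functions $\zeta_q\colon\RR^{2n}\to[0,1]$ with pairwise disjoint compact supports, such that $\zeta_q=1$ near $W_q$ and such that the support of $\zeta_q$ lies in $U\cap\{|g\circ\Lambda_q^{-1}|<2a\}$ and misses $\ell\times(Q\setminus q)$. Then
\[
G=\sum_q\zeta_q\cdot\big(g\circ\Lambda_q^{-1}\big)
\]
satisfies (P1), and $\Lambda_q$ takes trajectories of $g$ in $\Pi\times q$ to trajectories of $G$.

A point $(u,v,w)\in(A\cup\ell)\times q$ equals $\Lambda_q(u,v-v_j,w)$. If $v\le v_j$, then by Step 1 it is mapped to $(u+2,v,w)$. This proves (P2). It also proves (P3) for $0\le v\le v_j$, since $v_j\le\dd$. If $v_j\le v\le v_j+\kappa$, the image lies in $U'$ by Step 1 and \eqref{e:incl}. If $v>v_j+\kappa$, then $G$ vanishes near the point.
\end{proof}

The next lemma limits the area lost by cutting. A \emph{cuboid} is a product of compact intervals, possibly degenerate. An indexed family of sets has \emph{multiplicity at most $l$} if no point lies in more than $l$ of its members.

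\begin{lemma}\label{l:cut}
Let $(C_\al)$ be a countable, locally finite family of cuboids in $\RR^m$.
\begin{itemize}
\item[(i)] Let $F_\al\subset C_\al$ be compact sets of multiplicity at most $l$. Then there are $s_\al>0$ such that the sets $\{w\in C_\al\mid\dist(w,F_\al)\le s_\al\}$ have multiplicity at most $l$.
\item[(ii)] Given $\eta_\al>0$, there are sets $C_\al^*\subset C_\al$ such that the family $(C_\al\setminus C^*_\al)$ has multiplicity at most $m$, and such that $C^*_\al$ is a finite union of cuboids lying in distinct open cells of a cubical grid of mesh $\eta_\al$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Enlarge the sets one at a time. When $F_\al$ is treated, the points lying in at least $l$ of the other current sets form a closed set disjoint from $F_\al$. Take $s_\al$ smaller than the distance between these two sets. The multiplicity is then at most $l$ at each finite stage, and hence at the end.

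(ii) Choose $t_\al\in\RR$ inductively so that the countable sets $t_\al+\eta_\al\ZZ$ are pairwise disjoint. Let $F_\al$ consist of the points of $C_\al$ having a coordinate in $t_\al+\eta_\al\ZZ$. These sets have multiplicity at most $m$. Apply (i) and put $C^*_\al=\{w\in C_\al\mid\dist(w,F_\al)\ge s_\al\}$.
\end{proof}

We treat the two vanishing statements of Theorem \ref{t:main} together.

\begin{proposition}\label{p:global}
Let $S_0\subset S\subset Z$ be closed sets with $S_0\subset\Int Z$ and $\vol(V_R(S_0)\setminus S)=\infty$ for all $R$. Let $k\ge2$ be an integer and $\ee=\pi/k$. Then there is a locally finite sum $H$ of smooth functions with pairwise disjoint compact supports in $\Int Z$ such that $|H|\le2\ee$ and
\[
\mu\big(\phi_H(S)_w\big)\le6n\ee,\qquad \hat\mu\big(\phi_H(S_0)_w\big)\le6n\ee\qquad\text{for all }w\in\RR^m.
\]
\end{proposition}

\begin{proof}
Write $V_R=V_R(S_0)$, fix a continuous $\rho\colon\RR^m\to(0,1)$ with $S_0\subset\{|z|\le\rho(w)\}$, and identify $\RR^2$ with $\mathbb C$.

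\step{Step 1. Blocks and targets}
Divide $\Int D$ by radii into $k$ open sectors of area $\ee$. Since the sets $V_R$ decrease, one sector $T_0$ satisfies
\begin{equation}\label{e:T0}
\vol\big((V_R\setminus S)\cap(T_0\times\RR^m)\big)=\infty\quad\text{for all }R.
\end{equation}
Call the other sectors $T_1,\dots,T_{k-1}$. To $T_p$, $p\ge1$, we assign the $\ZZ^m$-translates of the cube $[\frac pk,1+\frac{p-1}k]^m$. They are disjoint, and they cover all points having no coordinate in $(\frac{p-1}k,\frac pk)+\ZZ$. Enumerate all pairs of a sector and a cube assigned to it as $(T_{p_\nu},E_\nu)$, $\nu\ge1$. Each $w$ lies in $E_\nu$ for at least $k-1-m$ indices $\nu$. Let $R_\nu$ be the largest integer such that $|w|>R_\nu$ on $E_\nu$. Then $R_\nu\to\infty$.

Using \eqref{e:T0}, choose inductively pairwise disjoint bounded open sets
\[
O_\nu\subset(V_{R_\nu}\setminus S)\cap\big(T_0\times\{w\mid |w|\notin\ZZ\}\big),\qquad \vol O_\nu>4^{2n}.
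\]
For a large integer $N=N_\nu$, the set $O_\nu$ contains at least $(2N)^{2n}$ closed cells of the grid of mesh $2/N$. It thus contains $(2N)^{2n}$ disjoint closed cubes of edge $1/N$.

Apply Lemma \ref{l:cut}\,(ii) to the family $(E_\nu)$ with meshes $1/N_\nu$. The set $E_\nu^*$ consists of at most $(N+1)^m$ disjoint cuboids with edges at most $1/N$. In $T_{p_\nu}$ choose $4N^2$ annular sectors
\begin{equation}\label{e:sector}
\{re^{i\theta}\mid r_0\le r\le r_1,\ \theta_0\le\theta\le\theta_1\},\qquad 0<r_0<r_1<1,\quad r_1>\max_{E_\nu}\rho,
\end{equation}
with equal areas, with pairwise disjoint angular intervals, and with total area at least $(1-\frac1k)\ee$. A \emph{block} belonging to $\nu$ is the product of one of these annular sectors with one of the cuboids of $E^*_\nu$. At most $4N^2(N+1)^m\le(2N)^{2n}$ blocks belong to $\nu$.

We list all blocks as $P_\al\times C_\al$. When $\al$ is given, the symbols $\nu$, $N$, $r_1$, $\theta_0$, $\theta_1$ refer to this block. The area $a_\al$ of $P_\al$ is at most $\min(\ee,N^{-2})$. Each $w$ lies in at least $k-1-2m$ of the sets $E_\nu^*$, and so
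\begin{equation}\label{e:mass1}
\sum_{\al:\ w\in C_\al}a_\al\ \ge\ (k-1-2m)\big(1-\tfrac1k\big)\ee\ \ge\ \pi-(2m+2)\ee.
\end{equation}
Put
\[
e_\al=r_1e^{i\theta_0},\qquad L_\al=\{re^{i\theta_1}\mid r_1\le r\le1\},\qquad \Sigma_\al=(P_\al\cup L_\al)\times C_\al.
\]
Give each block belonging to $\nu$ its own cube of edge $1/N$ in $O_\nu$. This cube contains a \emph{target}
\[
B_\al=P'_\al\times(C_\al+d_\al),
\]
where $d_\al\in\RR^m$ and $P'_\al$ is a rectangle of area $a_\al$. The compact sets $\Sigma_\al$ and $B_\al$ are all pairwise disjoint. Both $\Sigma_\al$ and $B_\al$ lie in $\{|w|>R_\nu\}$, so these sets form a locally finite family.

We use the sets $A$, $A'$, $\ell$ of the local model with $a=a_\al$ and $a'=(1-r_1^2)(\theta_1-\theta_0)/2$. The formula
\[
f^0_\al(u,v)=\Big(r_1^2+\frac{2v}{\theta_1-\theta_0}\Big)^{1/2}e^{i(\theta_1-u(\theta_1-\theta_0))}
\]
defines a symplectic embedding of a neighbourhood of $A\cup\ell$. It maps $A$ onto $P_\al$, $\ell$ onto $L_\al$, and $(1,0)$ to $e_\al$. Let $f_\al^1$ be an affine symplectic map with $f^1_\al(A')=P'_\al$. Finally, pick $w_\al\in C_\al$.

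\step{Step 2. Arcs from the blocks to the targets}
Consider the arcs
\begin{align*}
u&\mapsto\big(f^0_\al(u,0),\,w_\al\big),&&1\le u\le1+\dd_\al,\\
u&\mapsto\big(f^1_\al(u,0),\,w_\al+d_\al\big),&&2-\dd_\al\le u\le2.
\end{align*}
For small $\dd_\al>0$ they lie in $V_{R_\nu}$: the first lies in the collar \eqref{e:collar}, and the second in $O_\nu$. We take the $\dd_\al$ so small that all these arcs are pairwise disjoint and meet $\bigcup_\beta(\Sigma_\beta\cup B_\beta)$ only at $u=1$ and $u=2$. Let $J_\al=[1+\dd_\al,2-\dd_\al]$.

Each target $B_\beta$ is a connected subset of $\Int Z\setminus S_0$ which misses $\{|w|=R_\nu\}$. It is therefore contained in $V_{R_\nu}$ or disjoint from it. Removing a locally finite family of disjoint compact convex subsets from a connected open set in $\RR^{2n}$ leaves it connected. Hence we can join the two arcs by a path $J_\al\to V_{R_\nu}\setminus\bigcup_\beta B_\beta$ and obtain a smooth path
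\[
\Gamma_\al=(\gamma_\al,c_\al)\colon[1,2]\to V_{R_\nu}\subset\RR^2\times\RR^m.
\]
These paths form a locally finite family, since $R_\nu\to\infty$. After small generic perturbations near the intervals $J_\al$ the following holds.
\begin{itemize}
\item[(a)] The $\Gamma_\al$ are pairwise disjoint embedded arcs, and the $\gamma_\al$ are immersions.
\item[(b)] $\Gamma_\al((1,2))$ misses all the sets $B_\beta$ and $\{e_\beta\}\times C_\beta$, and $\Gamma_\al((1,2)\setminus J_\al)$ misses all the sets $\Sigma_\beta$.
\item[(c)] For each $w$ there are at most two pairs $(\al,u)$ with $u\in J_\al$ and $c_\al(u)=w$.
\end{itemize}
Indeed, small perturbations preserve the properties already arranged. What remains to be excluded are double points of the arcs, zeros of $\gamma_\al'$, solutions of $\gamma_\al(u)=e_\beta$ on $J_\al$, and triple points of the curves $c_\al|_{J_\al}$. Their expected dimensions are $2-2n$, $-1$, $-1$ and $3-2m$, and all of these are negative.

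The arcs may still cross the sets $\Sigma_\beta$. Let $F_\beta\subset C_\beta$ be the projection to $\RR^m$ of the compact set $\Sigma_\beta\cap\bigcup_\al\Gamma_\al(J_\al)$. Since the $\Sigma_\beta$ are disjoint, (c) shows that $(F_\beta)$ has multiplicity at most $2$. Lemma \ref{l:cut}\,(i) yields compact sets $C'_\beta\subset C_\beta\setminus F_\beta$ such that $(C_\beta\setminus C'_\beta)$ has multiplicity at most $2$. Then
\begin{itemize}
\item[(d)] $\Gamma_\al((1,2))$ misses $(P_\beta\cup L_\beta)\times C'_\beta$ for all $\al$ and $\beta$.
\end{itemize}

\step{Step 3. Embedding the local models}
There is a symplectic immersion $f_\al$ of a neighbourhood of $A\cup\ell\cup([1,2]\times\{0\})\cup A'$ into $\RR^2$ which equals $f^0_\al$ near $A\cup\ell$, equals $f^1_\al$ near $A'$, and satisfies $f_\al(u,0)=\gamma_\al(u)$ for $u\in[1,2]$. To construct it, patch the three maps
\[
f^0_\al,\qquad (u,v)\mapsto\gamma_\al(u)+iv\gamma_\al'(u),\qquad f^1_\al
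\]
by a partition of unity in $u$, making the transitions over subintervals of $(1,2)$ on which the maps concerned agree along $v=0$. Along $v=0$ their $v$-derivatives are positively transverse to $\gamma_\al'$. The resulting map $\tilde f$ thus has Jacobian $\Delta>0$ near the given set. Composing $\tilde f$ on the right with the inverse of $(u,v)\mapsto(u,\int_0^v\Delta(u,t)\,dt)$ gives $f_\al$.

Extend $c_\al$ to $\RR$ by constants and set
\[
\Psi_\al=(f_\al\times\mathrm{id})\circ\Theta_{c_\al}.
\]
Let $X_\al$ and $Y_\al$ be the sets of the local model for $C=C_\al-w_\al$ and $C'=C'_\al-w_\al$, and let $X_\al^+=X_\al\cup(\ell\times C')$. At each point of $X_\al^+$ we have $c_\al'(u)=0$ or $w=0$. Hence $\Psi_\al$ is a symplectic immersion near $X^+_\al$, and
\[
\Psi_\al(u,v,w)=\big(f_\al(u,v),\,w+c_\al(u)\big)\quad\text{on }X_\al^+.
\]
Consequently
\[
\Psi_\al(X_\al^+)=\big((P_\al\cup L_\al)\times C'_\al\big)\cup\big(\{e_\al\}\times C_\al\big)\cup\Gamma_\al([1,2])\cup B_\al.
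\]
By (a), (b) and (d), the map $\Psi_\al$ is injective on $X^+_\al$, and the compact sets $\Psi_\al(X^+_\al)$ are pairwise disjoint. They form a locally finite family. We can therefore choose open neighbourhoods $U_\al^+$ of $X_\al^+$ which are embedded by the $\Psi_\al$, with pairwise disjoint and locally finite images. Put
\[
U_\al=U^+_\al\cap\Psi_\al^{-1}(\Int Z),\qquad U'_\al=U_\al\setminus\Psi_\al^{-1}(S_0).
\]
Then $X_\al\subset U_\al$. Also $Y_\al\subset U'_\al$, because $\Psi_\al(Y_\al)$ lies in the union of $\{|z|=r_1\}\times C_\al$, $\Gamma_\al([1,2])$ and $B_\al$, and these sets miss $S_0$.

\step{Step 4. Verification of the estimates}
Let $\eta_\al$ be the number which Proposition \ref{p:model} assigns to $U_\al$ and $U_\al'$. Apply Lemma \ref{l:cut}\,(ii) to $(C_\al)$ with meshes $\eta_\al/\sqrt m$, and put $Q_\al=C'_\al\cap C^*_\al$. The family $(C_\al\setminus Q_\al)$ has multiplicity at most $m+2$. Since $a_\al\le\ee$, the estimate \eqref{e:mass1} gives
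\begin{equation}\label{e:mass2}
\sum_{\al:\ w\in Q_\al}a_\al\ \ge\ \pi-(3m+4)\ee\ \ge\ \pi-6n\ee\quad\text{for all }w.
\end{equation}
Let $G_\al$ be the function provided by Proposition \ref{p:model} for $Q=Q_\al-w_\al$. Extend $G_\al\circ\Psi_\al^{-1}$ by zero outside $\Psi_\al(U_\al^+)$, and define
\[
H=-\sum_\al G_\al\circ\Psi_\al^{-1}.
\]
This sum is of the required kind, and in particular $X_H$ is complete. By (P1) we have $|H|\le2\ee$. On $\Psi_\al(U_\al^+)$ we have $\phi_H^{-1}=\Psi_\al\circ\phi_{G_\al}\circ\Psi_\al^{-1}$.

By (P2), the set $\phi_H^{-1}(P_\al\times Q_\al)$ lies in $B_\al$, and so it misses $S$. By (P3), the set $\phi_H^{-1}(L_\al\times Q_\al)$ lies in $(L_\al\times Q_\al)\cup\Psi_\al(U'_\al)$, and so it misses $S_0$ by \eqref{e:sector} and the definition of $U_\al'$.

Now fix $w$ and consider the indices $\al$ with $w\in Q_\al$. The sets $P_\al\subset D$ are pairwise disjoint and miss $\phi_H(S)_w$. Moreover, $P_\al\cup L_\al\cup(\RR^2\setminus D)$ is connected and unbounded, and it misses the closed set $\phi_H(S_0)_w$. Thus $P_\al$ misses the hull of $\phi_H(S_0)_w$. Both estimates now follow from \eqref{e:mass2}.
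\end{proof}

\step{End of the proof of Theorem \ref{t:main}\,(i)}
Suppose that $\vol(Z\setminus S)=\infty$. Proposition \ref{p:global} with $S_0=\emptyset$ gives $H\in\mathcal H$ with
\[
\sup_w\mu\big(\phi_H(S)_w\big)+\|H\|\le(6n+4)\pi/k.
\]
If $S$ is bounded, we keep only the finitely many summands of $H$ whose supports meet $S$. This makes the support compact and changes neither $\phi_H(S)$ nor the bound. Letting $k\to\infty$ we find $\sigma_H(S)=0$.

Suppose that $\vol(Z\setminus S)<\infty$, and let $H\in\mathcal H$. Since $\phi_H$ preserves $Z$ and the volume,
\[
\int_{\RR^m}\big(\pi-\mu(\phi_H(S)_w)\big)\,dw=\vol(Z\setminus S)<\infty.
\]
Hence $\sup_w\mu(\phi_H(S)_w)=\pi$, and so $\sigma_H(S)=\pi$.

\step{End of the proof of Theorem \ref{t:main}\,(ii)}
If $S$ has large exterior, we apply Proposition \ref{p:global} with $S_0=S$ and conclude as above that $\hat\sigma_H(S)=0$.

Suppose that $\vol V_R(S)<\infty$ for some $R$, and let $H\in\mathcal H$. The compact set $\phi_H(D\times\{|w|\le R\})$ lies in $\{|w|\le R'\}$ for some $R'$. Let $|w|>R'$, and let $z\in\Int D$ lie outside the hull of $\phi_H(S)_w$. There is a path in $D\times\{w\}$ from $(z,w)$ to $\partial Z$ which misses $\phi_H(S)$ and meets $\partial Z$ only at its end point. Its image under $\phi_H^{-1}$ misses $S$ and $D\times\{|w|\le R\}$. This image also runs in $\Int Z$ until it ends on $\partial Z$, and so it enters the collar \eqref{e:collar}. Therefore $(z,w)\in\phi_H(V_R(S))$. We have shown that
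\[
\mu\big(\phi_H(V_R(S))_w\big)\ge\pi-\hat\mu\big(\phi_H(S)_w\big)\quad\text{for }|w|>R'.
\]
The left hand side is integrable over $\RR^m$. Hence $\sup_w\hat\mu(\phi_H(S)_w)=\pi$, and so $\hat\sigma_H(S)=\pi$. \qed

\section{Proof of Theorems \ref{t:open} and \ref{t:ball}}

We reduce both statements to Theorem \ref{t:main}\,(ii) by pushing the points near $\partial Z$ towards infinity. Write $(x,y)=(x_2,y_2)$ and $h(z)=(1-|z|^2)^{-1/2}$. For $t>0$ let
\[
S(t)=\{(z,w)\in\Int Z\mid y\ge t\,h(z)-1\}.
\]
Since $h(z)\to\infty$ as $|z|\to1$, this set is closed in $\RR^{2n}$. It has large exterior, because $V_R(S(t))$ contains $\{|z|<1,\ y<-1-|R|\}$. Theorem \ref{t:main}\,(ii) gives
\begin{equation}\label{e:St}
\hat\sigma_H(S(t))=0\quad\text{for all }t>0.
\end{equation}

Consider a Hamiltonian $K=-\psi(h(z)x)$ on $\Int Z$, where $\psi\colon\RR\to\RR$ is smooth. Its flow preserves $|z|$ and all coordinates of $w$ except $y$. Along a trajectory, $z$ rotates with constant speed and
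\begin{equation}\label{e:ydot}
\dot y=\psi'(h(z)x)\,h(z)
\end{equation}
is constant. The flow is therefore complete on $\Int Z$. For linear $\psi$ it is a relative of the wrapped shear in \cite{Z}. The feature we need here is that $h$ is unbounded.

\step{End of the proof of Theorem \ref{t:open}}
The substitution $(x,y)\mapsto(xe^{-y},e^y)$ embeds $\Int Z$ symplectically into $\Int Z\cap\{y>0\}$. By \eqref{e:ydot}, the time-1-map of $K=-h(z)x$ sends the latter set into $S(1)$. Composing with the maps given by \eqref{e:St}, we find $\hat\sigma(\Int Z)=0$. The theorem follows by monotonicity. \qed

\step{End of the proof of Theorem \ref{t:ball}}
Let $t=\ee/(4\pi)$ and $K=-2t\arctan(h(z)x)$. Then $\|K\|\le\ee/2$. On $\Int B^{2n}(\pi)$ we have $y>-1$ and $|h(z)x|<1$, and so \eqref{e:ydot} gives $\dot y\ge t\,h(z)$. Thus $\phi_K(\Int B^{2n}(\pi))\subset S(t)$. By \eqref{e:St} there is $H\in\mathcal H$ with
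\[
\sup_w\hat\mu\big(\phi_H(S(t))_w\big)+\|H\|<\ee/2.
\]
The functions $H|_{\Int Z}$ and $K$ are as required. \qed

\section{Sections measured by symplectic capacities}

As in \cite[Section 5]{S}, a \emph{symplectic capacity} on $\RR^2$ is a function $c$ from the subsets of $\RR^2$ to $[0,\infty]$ which is monotone under inclusion, invariant under symplectomorphisms of $\RR^2$, homogeneous of degree two under dilations, and normalized by $c(D)=\pi$. It is \emph{intrinsic} if it is monotone under all symplectic embeddings of subsets. Replacing $\mu$ by $c$ in the definitions of $\sigma(S)$ and $\sigma_H(S)$ gives invariants $\sigma(S;c)$ and $\sigma_H(S;c)$.

\begin{corollary}
Let $c$ be a symplectic capacity on $\RR^2$ and let $S\subset Z$.
\begin{itemize}
\item[(i)] $\sigma(S;c)=0$ if $S\subset\Int Z$.
\item[(ii)] $\sigma_H(S;c)=0$ if $c$ is intrinsic and $\vol(Z\setminus\overline S)=\infty$.
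\item[(iii)] $\sigma_H(S;c)=0$ if $\overline S$ lies in $\Int Z$ and has large exterior. This holds in particular if $S\subset Z^{2n}(a)$ with $a<\pi$.
\end{itemize}
\end{corollary}

\begin{proof}
Every bounded set $T\subset\RR^2$ satisfies $c(T)\le\hat\mu(T)$, and $c(T)\le\mu(T)$ if $c$ is intrinsic; see the proof of \cite[Corollary 5.1]{S} and the reference given there. It remains to apply Theorem \ref{t:open} to $S$ and Theorem \ref{t:main} to $\overline S$.
\end{proof}

\end{document}
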